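\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BV}{\mathrm{BV}}

\begin{document}

\title[Dirac equation on real hyperbolic spaces]
{A short proof of dispersion for the massless Dirac equation
on real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dispersive and Strichartz estimates of Meng,
Zhang and Zhang for the massless Dirac equation on the real hyperbolic space
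$\HH^n$. The smoothed propagator is written as a superposition of the
operators $\cosh((\pi-\zeta)D)/\cosh(\pi D)$, whose kernel is given by one
elementary formula in all dimensions. The estimates then follow by
interpolation, without spherical Fourier analysis or the Kunze--Stein
phenomenon. One pair of exponents in the original statement is left out,
namely $L^1\to L^\infty$ with exactly $(n+1)/2$ derivatives. We prove that
the estimate is false there.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the Dirac operator on the spinor bundle of the real hyperbolic
space $\HH^n$, $n\ge2$. We are concerned with the decay and the space-time
integrability of solutions to
\begin{equation}\label{eq:Dirac}
  \begin{cases}
    (i\partial_t+D)U(t,x)=L(t,x),\\
    U(0,x)=U_0(x).
  \end{cases}
\end{equation}

For scalar waves on $\HH^n$, dispersive estimates were obtained by spherical
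Fourier analysis in \cite{Tat01,APV12,AP14}, and they were extended to higher
rank in \cite{AZ24}. Wang and Zhang \cite{WZ22}, following \cite{SSW19},
reproved those of \cite{Tat01} from the wave kernel and the asymptotics of
Bessel potentials, treating odd and even dimensions separately. For the Dirac
equation, Strichartz estimates on warped products, asymptotically flat
manifolds and compact manifolds can be found in \cite{BCSZ22,CSM22,CDM23}.

The Dirac equation on $\HH^n$ was studied by Meng, Zhang and Zhang
\cite{MZZ24}, and we know of no other proof of their results. They start from
the spherical Fourier transform for spinors \cite{CP01} and estimate the kernel
of the propagator in several regions of frequency and of space-time. The
hardest region requires the Harish-Chandra expansion of Jacobi functions and
depends on the parity of $n$. A Kunze--Stein inequality and a Sobolev embedding
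theorem for spinors complete their argument. We replace all of these steps by
elementary estimates for one explicit function.

Let $\mathcal{R}=-n(n-1)$ be the scalar curvature, let $L^q$ be the Lebesgue
spaces of spinors, and put
\[
  \DD_t^\theta=\Big(D^2-\frac{\mathcal{R}}4\Big)^{-\theta/2}e^{it|D|}.
\]
The main result is the dispersive estimate \cite[Theorem 1.1]{MZZ24}.

\begin{theorem}\label{thm:disp}
Suppose that $2<q\le\infty$ and $\theta\ge(n+1)(1/2-1/q)$, the last inequality
being strict if $q=\infty$. Then, with a constant $C=C(n,q,\theta)$,
\[
  \|\DD_t^\theta\|_{L^{q'}\to L^q}\le C
  \begin{cases}
    |t|^{-(n-1)(\frac12-\frac1q)}&\text{if }0<|t|<1,\\
    |t|^{-1}&\text{if }|t|\ge1.
  \end{cases}
\]
\end{theorem}

\begin{remark}
The statement in \cite{MZZ24} also allows $(q,\theta)=(\infty,(n+1)/2)$,
although the proof given there \cite[Theorem 4.2]{MZZ24} assumes $q<\infty$.
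This pair has to be excluded: by Proposition \ref{prop:false}, the operator is
then unbounded for every $t\ne0$. Theorem \ref{thm:disp} covers all the other
cases of the original statement.
\end{remark}

We also recover the Strichartz inequality \cite[Theorem 1.4]{MZZ24} in its
whole range. Write $\|f\|_{H^{s,q}}=\|(D^2-\mathcal{R}/4)^{s/2}f\|_{L^q}$.
Call $(p,q)$ \emph{admissible} if $2<p\le\infty$ and $2<q<\infty$, or if
$(p,q)=(\infty,2)$, and set
\[
  \theta(p,q)=\max\Big\{\frac{n+1}2\Big(\frac12-\frac1q\Big),\
  n\Big(\frac12-\frac1q\Big)-\frac1p\Big\}.
\]

\begin{theorem}\label{thm:str}
For $j=1,2$, let $(p_j,q_j)$ be admissible and $\theta_j\ge\theta(p_j,q_j)$.
Then solutions of \eqref{eq:Dirac} obey
\[
  \|U\|_{L^{p_1}(\R;H^{-\theta_1,q_1})}\le C\Big(\|U_0\|_{L^2}
  +\|L\|_{L^{p_2'}(\R;H^{\theta_2,q_2'})}\Big).
\]
\end{theorem}

\begin{remark}
The idea is to replace the Poisson semigroup $e^{-\zeta|D|}$ by
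\[
  E_\zeta=\frac{\cosh((\pi-\zeta)D)}{\cosh(\pi D)},\qquad 0<\re\zeta<2\pi.
\]
The two multipliers agree up to an exponentially small error at high
frequency. But $E_\zeta$ has an elementary kernel, whose supremum decays
exponentially in $|\im\zeta|$. Such decay survives interpolation with the
trivial $L^2$ bound, so no Kunze--Stein inequality is needed. We write
$\DD_t^\theta$ exactly as a superposition of the $E_\zeta$. The rate
$|t|^{-1}$ comes from a single integration by parts in the coefficient of
this superposition.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The kernel of $E_\zeta$ is suggested by the
conformal equivalence between $\mathbb{S}^1\times\HH^n$ and
$\R^{n+1}\setminus\R^{n-1}$. In physics this equivalence is the standard way
to treat conformal fields on $\HH^n$ at temperature $1/2\pi$; see
\cite{CHM11,Ohy16}, and \cite{KPSS11} for fermions. We claim no novelty for
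the formula, which we verify directly. The Poisson semigroup at complex time
on symmetric spaces was studied in \cite{CGM01}, and smoothed wave propagators
are written as integrals of it in \cite{AZ24}. Analytic interpolation is used
in \cite{Tat01,AP14,MZZ24}, and a linear factor absorbs the endpoint logarithm
in \cite{WZ22} as it does here. Our contribution is the decomposition in
Proposition \ref{prop:decomp} and the resulting reduction to the bounds of
Proposition \ref{prop:bounds}.
\end{remark}

\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} lists the standard facts that we use. In Section
\ref{sec:kernel} we compute and estimate the kernel of $E_\zeta$, and we
decompose the propagator. The theorems are proved in Section \ref{sec:final}.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n$ and on the
exponents under consideration, and $A\asymp B$ if also $B\lesssim A$. We set
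$y_+=\max\{y,0\}$ and
\[
  \rho=\frac{n-1}2,\qquad a=\frac{n+1}2,\qquad \mu=-\frac{\mathcal{R}}4>0.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Real hyperbolic space}
We realize $\HH^n$ as the unit ball of $\R^n$, with the Euclidean metric
multiplied by $\Omega^2$, where $\Omega=2/(1-|x|^2)$. If $r$ is the hyperbolic
distance from $0$ to $x$, then
\[
  |x|=\tanh\frac r2,\qquad \Omega|x|=\sinh r,\qquad
  \partial_r=\Omega^{-1}\partial_{|x|}.
\]
The hyperbolic volume, denoted by $\mathrm{d}x$, is
$(\sinh r)^{n-1}\dd r\dd\omega$ in polar coordinates. In particular
$e^{-nr/2}$ is square integrable.

\subsection{Spinors and the Dirac operator}
In the orthonormal frame $(\Omega^{-1}\partial_j)$, spinors are functions with
values in $V=\mathbb{C}^{2^{[n/2]}}$, and their pointwise norm is that of $V$.
Let $\gamma^1,\dots,\gamma^n$ be Hermitian matrices with
$\gamma^j\gamma^l+\gamma^l\gamma^j=2\delta^{jl}$, and let
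$D_0=-i\sum_j\gamma^j\partial_j$. The conformal covariance of the Dirac
operator \cite{Hit74} reads
\begin{equation}\label{eq:conformal}
  D=\Omega^{-a}D_0\,\Omega^{\rho}=\Omega^{-1}D_0+\rho|x|J,
  \qquad J=-i\sum_j\gamma^j\frac{x_j}{|x|}.
\end{equation}
We work on the full spinor bundle. For even $n$, functions of $D^2$ preserve
the two half-spinor bundles, so our estimates hold on each of them.

We have $J^2=-1$ and $D_0J=-(n-1)/|x|$. Since
$2/\sinh r+\tanh(r/2)=\coth(r/2)$, formula \eqref{eq:conformal} gives, for
$v\in V$ and a scalar function $\phi(r)$,
\begin{equation}\label{eq:radial}
  D(\phi v)=\Big(\phi'+\rho\,\phi\tanh\frac r2\Big)Jv,\qquad
  D(\phi Jv)=-\Big(\phi'+\rho\,\phi\coth\frac r2\Big)v.
\end{equation}
These are the familiar radial equations, compare \cite{Cam92}.

As $\HH^n$ is complete, $D$ is essentially self-adjoint on $C_c^\infty$
\cite{Che73}. Its domain therefore consists of all $u\in L^2$ with
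$Du\in L^2$. We write $\Pi_N=\mathbf{1}_{[-N,N]}(D)$.

The group $\Spin_e(n,1)$ acts transitively on $\HH^n$ by isometries. Its
action on spinors preserves pointwise norms and commutes with $D$. Hence
interior elliptic regularity at the origin gives
\begin{equation}\label{eq:elliptic}
  \|u\|_{L^\infty}\lesssim\|u\|_{L^2}+\|D^nu\|_{L^2},
\end{equation}
and $u$ is continuous when the right side is finite. Consequently, if $m$ is a
bounded Borel function and $f\in C_c^\infty$, then $m(D)f$ is continuous and
$|m(D)f(0)|\le C_f\sup|m|$. This allows us to evaluate integrals of multipliers
at the origin under the integral sign. By transitivity again,
\begin{equation}\label{eq:origin}
  \|m(D)\|_{L^1\to L^\infty}
  =\sup\big\{|m(D)f(0)|:\ f\in C_c^\infty,\ \|f\|_{L^1}\le1\big\}.
\end{equation}

\subsection{Interpolation and truncation}
We use Stein's interpolation theorem \cite{Ste56} in the following form. Let
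$T_z$ be a bounded holomorphic family of operators on $L^2$ in the closed strip
$0\le\re z\le b$. If $\|T_z\|_{L^2\to L^2}\lesssim1$ for $\re z=0$ and
$\|T_z\|_{L^1\to L^\infty}\lesssim M$ for $\re z=b$, then
\begin{equation}\label{eq:Stein}
  \|T_{b(1-2/q)}\|_{L^{q'}\to L^q}\lesssim M^{1-2/q},\qquad 2\le q\le\infty.
\end{equation}
For a constant family, this is the Riesz--Thorin theorem.

Theorem \ref{thm:str} needs two more facts. By the Hardy--Littlewood--Sobolev
inequality, convolution with $|t|^{-2/p}$ maps $L^{p'}(\R)$ to $L^p(\R)$ for
$2<p<\infty$, and this is trivial for $p=\infty$. The Christ--Kiselev lemma
(\cite{CK01}, \cite[Lemma 2.4]{Tao06}) concerns a continuous kernel $K(t,s)$
with values in the bounded operators between Banach spaces $X$ and $Y$. If $K$
defines a bounded operator from $L^\alpha(\R;X)$ to $L^\beta(\R;Y)$, where
$1\le\alpha<\beta\le\infty$, then so does $\mathbf{1}_{s<t}K(t,s)$, and the norm
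increases at most by a factor $C(\alpha,\beta)$.

\section{Dirac propagator on hyperbolic spaces}\label{sec:kernel}

For $0<\re\zeta<2\pi$, let $E_\zeta=m_\zeta(D)$ and define $k_\zeta$ by
\[
  m_\zeta(\lambda)=\frac{\cosh((\pi-\zeta)\lambda)}{\cosh(\pi\lambda)},\qquad
  k_\zeta(r)=\kappa\,\sin\frac\zeta2\,\cosh\frac r2\;Q^{-a},
\]
where $\kappa=2^{-n}\pi^{-a}\Gamma(a)$ and
\begin{equation}\label{eq:Q}
  Q=\sinh^2\frac r2+\sin^2\frac\zeta2
   =\sin\frac{\zeta+ir}2\,\sin\frac{\zeta-ir}2.
\end{equation}
Both factors on the right have positive real part. We use principal powers, so
that $k_\zeta$ is holomorphic in $\zeta$ and
$k_{\bar\zeta}=\overline{k_\zeta}$. Note also that $|m_\zeta|\le1$ on $\R$.

\begin{proposition}\label{prop:kernel}
For every $f\in C_c^\infty$,
\[
  E_\zeta f(0)=\int_{\HH^n}k_\zeta(r)f(x)\dd x.
\]
\end{proposition}

\begin{proof}
In this proof, write $s=\sinh\frac r2$, $c=\cosh\frac r2$, $S=\sin\frac\zeta2$
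and $C=\cos\frac\zeta2$. Then $Q=s^2+S^2=c^2-C^2$, $\partial_rQ=sc$ and
$\partial_\zeta Q=SC$. With $\ell_\zeta=\kappa\,Cs\,Q^{-a}$, we find
\begin{align*}
  \Big(\partial_r+\rho\frac sc\Big)k_\zeta
  &=\frac{\kappa Ss}{Q^{a+1}}\Big(\frac n2Q-ac^2\Big)
   =\frac{\kappa Ss}{Q^{a+1}}\Big(-\frac Q2-aC^2\Big)=\partial_\zeta\ell_\zeta,\\
  -\Big(\partial_r+\rho\frac cs\Big)\ell_\zeta
  &=\frac{\kappa Cc}{Q^{a+1}}\Big(as^2-\frac n2Q\Big)
   =\frac{\kappa Cc}{Q^{a+1}}\Big(\frac Q2-aS^2\Big)=\partial_\zeta k_\zeta.
\end{align*}
Fix $v\in V$. By \eqref{eq:radial}, the spinor $u_\zeta=(k_\zeta+\ell_\zeta J)v$
solves $\partial_\zeta u_\zeta=Du_\zeta$. It is smooth on $\HH^n$, because $c$
and $sJ$ are. It is $O(e^{-nr/2})$ locally uniformly in $\zeta$, hence
holomorphic in $\zeta$ with values in $L^2$. So it lies in the domain of $D$,
and $\Pi_Nu_\zeta=e^{(\zeta-\pi)D}\Pi_Nu_\pi$ for every $N$. Since
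$2k_\zeta v=u_\zeta+u_{2\pi-\zeta}$, we obtain
\[
  \Pi_N(k_\zeta v)=\cosh((\pi-\zeta)D)\,\Pi_Nu_\pi.
\]
Therefore $E_\sigma(k_\zeta v)=E_\zeta(k_\sigma v)$ for all $\sigma,\zeta$ in the
strip. For real $\sigma$, taking adjoints gives
\begin{equation}\label{eq:sym}
  \langle E_\zeta f,k_\sigma v\rangle_{L^2}
  =\langle E_\sigma f,k_{\bar\zeta}v\rangle_{L^2}.
\end{equation}

Let $\sigma\downarrow0$. Then $E_\sigma f\to f$ in $L^2$, so the right side tends
to $\langle\int k_\zeta f\dd x,v\rangle_V$. On the left, $E_\zeta f$ is continuous
and square integrable. For $r\ge1$ we have $k_\sigma=O(\sigma e^{-nr/2})$, which
tends to $0$ in $L^2$. For $r\le1$ we have
$0<k_\sigma\lesssim\sigma(\sigma^2+r^2)^{-a}$, and
$\sigma^nk_\sigma(\sigma y)\to\pi^{-a}\Gamma(a)(1+y^2)^{-a}$. The limit is the
Poisson kernel of $\R^n$, of total mass $1$. By dominated convergence, the left
side of \eqref{eq:sym} tends to $\langle E_\zeta f(0),v\rangle_V$.
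\end{proof}

From now on $\zeta=\eps-it$ with $0<\eps\le2$. For a $C^1$ function $\Phi$ of
$\eps\in(0,2]$, put
\[
  \|\Phi\|_{\BV}=\sup|\Phi|+\int_0^2|\Phi'(\eps)|\dd\eps.
\]

\begin{proposition}\label{prop:bounds}
For $0<\eps\le2$, $t\in\R$ and $r\ge0$,
\begin{equation}\label{eq:pointwise}
  |k_{\eps-it}(r)|\lesssim\eps^{-a}\Big(\sinh\frac{\eps+|t|}2\Big)^{-\rho}.
\end{equation}
Moreover, $\|m_{\eps-it}(\lambda)\|_{\BV}\le3$ for $\lambda\in\R$, and for each
$b\ge a$,
\begin{equation}\label{eq:BV}
  \|\eps^b\,k_{\eps-it}(r)\|_{\BV}\lesssim M_b(t):=
  \begin{cases}
    |t|^{-(n-b)_+}&\text{if }0<|t|<1,\\
    e^{-\rho|t|/2}&\text{if }|t|\ge1.
  \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We may assume $t\ge0$. For real $\xi$,
\[
  \Big|\sin\frac{\eps+i\xi}2\Big|^2=\sin^2\frac\eps2+\sinh^2\frac\xi2
  \asymp\sinh^2\frac{\eps+|\xi|}2.
\]
Thus \eqref{eq:Q} gives
\begin{equation}\label{eq:size}
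  |k_{\eps-it}(r)|\asymp
  \frac{\sinh\frac{\eps+t}2\,\cosh\frac r2}
  {\big(\sinh\frac{\eps+t+r}2\big)^{a}\big(\sinh\frac{\eps+|t-r|}2\big)^{a}}.
\end{equation}
The numerator is at most $\sinh\frac{\eps+t+r}2$, and $a-1=\rho$. This proves
\eqref{eq:pointwise}. The bound for $m_{\eps-it}$ follows from
$|\partial_\eps m_{\eps-it}(\lambda)|\le2|\lambda|e^{-\eps|\lambda|}$.

Let $\Psi(\eps)=\eps^bk_{\eps-it}(r)$. Since $a+\rho=n$, \eqref{eq:pointwise}
gives $\sup|\Psi|\lesssim M_b(t)$. It remains to bound the variation of $\Psi$
by its supremum. We have $\frac12\cot\frac z2=\frac1z+O(1)$ uniformly for
$0<\re z\le2$. Hence $\Psi'/\Psi=R+O(1)$, where
\[
  R(\eps)=\frac b\eps+\frac1{\eps-it}-\frac a{\eps-i(t+r)}-\frac a{\eps-i(t-r)}.
\]
First, $\int_0^2|\im R|\dd\eps\le(1+2a)\pi/2$. Second, $\re R$ is a rational
function whose numerator has degree at most six. So $(0,2)$ splits into at most
seven intervals on which $\re R$ does not change sign. Integrating
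$|\Psi|\re R=|\Psi|'+O(|\Psi|)$ over each of them gives
$\int_0^2|\Psi||\re R|\dd\eps\lesssim\sup|\Psi|$. Together, these bounds yield
$\int_0^2|\Psi'|\dd\eps\lesssim\sup|\Psi|$.
\end{proof}

We now express the propagator through the operators $E_\zeta$.

\begin{proposition}\label{prop:decomp}
Let $\theta>0$. There are an entire function $h$ with $h(0)\ne0$, and functions
$g_t\in L^1(\R)$, such that for all $t\in\R$,
\begin{equation}\label{eq:decomp}
  \DD_t^\theta=
  \underbrace{\int_0^2\eps^{\theta-1}h(\eps)E_{\eps-it}\dd\eps}_{I_t}
  +\underbrace{\int_\R g_t(s)E_{1-is}\dd s}_{I\!I_t},
  \qquad|g_t(s)|\lesssim\frac{1+|s|}{1+|t|}.
\end{equation}
\end{proposition}

\begin{proof}
All the multipliers involved are even, so we take $\lambda\ge0$. Put
$F(\lambda)=(\lambda^2+\mu)^{-\theta/2}$ and
\[
  h(\eps)=\sum_{j\ge0}\binom{-\theta/2}{j}
  \frac{\mu^j\eps^{2j}}{\Gamma(\theta+2j)},\qquad
  w(\eps)=\eps^{\theta-1}h(\eps).
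\]
For $\lambda>\sqrt\mu$, termwise integration and the binomial series give
$F(\lambda)=\int_0^\infty w(\eps)e^{-\eps\lambda}\dd\eps$, with absolute
convergence. The function
\[
  F_1(\lambda)=F(\lambda)-\int_0^2w(\eps)e^{-\eps\lambda}\dd\eps
\]
is smooth on $[0,\infty)$, and for large $\lambda$ it equals
$\int_2^\infty w(\eps)e^{-\eps\lambda}\dd\eps$. Hence $F_1$ and $F_1'$ are
$O(e^{-2\lambda})$. From
\[
  m_{\eps-it}(\lambda)=
  \frac{e^{-\eps\lambda}e^{it\lambda}+e^{(\eps-2\pi)\lambda}e^{-it\lambda}}
  {1+e^{-2\pi\lambda}}
\]
we get
\begin{equation}\label{eq:rest}
  F(\lambda)e^{it\lambda}-\int_0^2w(\eps)m_{\eps-it}(\lambda)\dd\eps
  =m_1(\lambda)B_t(\lambda),
\end{equation}
where $B_t(\lambda)=A_+(\lambda)e^{it\lambda}+A_-(\lambda)e^{-it\lambda}$ and
\[
  A_+(\lambda)=\frac{F_1(\lambda)+e^{-2\pi\lambda}F(\lambda)}
  {e^{-\lambda}+e^{(1-2\pi)\lambda}},\qquad
  A_-(\lambda)=-\frac{\int_0^2w(\eps)e^{(\eps-2\pi)\lambda}\dd\eps}
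  {e^{-\lambda}+e^{(1-2\pi)\lambda}}.
\]
The functions $A_\pm$ do not depend on $t$, and $A_\pm,A_\pm'=O(e^{-\lambda})$.
Define
\begin{equation}\label{eq:g}
  g_t(s)=\frac1\pi\int_0^\infty B_t(\lambda)\cos(s\lambda)\dd\lambda.
\end{equation}
Then $|g_t(s)|\lesssim1$, and one integration by parts against
$e^{\pm it\lambda}$ gives $|t\,g_t(s)|\lesssim1+|s|$. The even extension of $B_t$
belongs to $H^1(\R)$. So $g_t\in L^1(\R)$ and
$B_t(\lambda)=\int_\R g_t(s)\cos(s\lambda)\dd s$. Finally, $g_t$ is even and
\[
  m_1(\lambda)\cos(s\lambda)=\tfrac12\big(m_{1-is}(\lambda)+m_{1+is}(\lambda)\big).
\]
The right side of \eqref{eq:rest} therefore equals
$\int_\R g_t(s)m_{1-is}(\lambda)\dd s$.
\end{proof}

\section{Dispersive property and Strichartz inequality}\label{sec:final}

For $q<\infty$ we prove slightly more than Theorem \ref{thm:disp}: extra
smoothing weakens the singularity at $t=0$. This will take the place of the
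Sobolev embedding in the proof of Theorem \ref{thm:str}.

\begin{theorem}\label{thm:refined}
If $2<q<\infty$ and $\theta\ge(n+1)(1/2-1/q)$, then
\[
  \|\DD_t^\theta\|_{L^{q'}\to L^q}\lesssim
  \begin{cases}
    |t|^{-(n(1-\frac2q)-\theta)_+}&\text{if }0<|t|<1,\\
    |t|^{-1}&\text{if }|t|\ge1.
  \end{cases}
\]
\end{theorem}

\begin{proof}
We estimate the two terms of \eqref{eq:decomp}. By Proposition
\ref{prop:kernel}, \eqref{eq:origin} and \eqref{eq:pointwise}, we have
$\|E_{1-is}\|_{L^1\to L^\infty}\lesssim e^{-\rho|s|/2}$. Interpolating with
$\|E_{1-is}\|_{L^2\to L^2}\le1$ and integrating in $s$, we obtain
\begin{equation}\label{eq:II}
  \|I\!I_t\|_{L^{q'}\to L^q}\lesssim
  \int_\R\frac{1+|s|}{1+|t|}\,e^{-\rho(\frac12-\frac1q)|s|}\dd s
  \lesssim\frac1{1+|t|}.
\end{equation}
This also holds for $q=\infty$.

For $I_t$, define $b$ by $\theta=b(1-2/q)$. The hypothesis on $\theta$ says that
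$b\ge a$. For $0<\eta<2$, consider the family
\[
  T_z=\frac{z(z-b)}{(z+1)^2}\int_\eta^2\eps^{z-1}h(\eps)E_{\eps-it}\dd\eps,
  \qquad0\le\re z\le b,
\]
which is bounded and holomorphic. An integration by parts shows that
\begin{equation}\label{eq:Mellin}
  \Big|y\int_\eta^2\eps^{iy-1}h(\eps)\Phi(\eps)\dd\eps\Big|
  \le2\|h\Phi\|_{\BV}\lesssim\|\Phi\|_{\BV},\qquad y\in\R,
\end{equation}
uniformly in $\eta$. For $z=iy$, take $\Phi=m_{\eps-it}(\lambda)$. Proposition
\ref{prop:bounds} and the spectral theorem give
$\|T_z\|_{L^2\to L^2}\lesssim1$. For $z=b+iy$, take
$\Phi=\eps^bk_{\eps-it}(r)$. Proposition \ref{prop:kernel}, \eqref{eq:origin}
and \eqref{eq:BV} give $\|T_z\|_{L^1\to L^\infty}\lesssim M_b(t)$.

By \eqref{eq:Stein}, $\|T_\theta\|_{L^{q'}\to L^q}\lesssim M_b(t)^{1-2/q}$
uniformly in $\eta$. As $\eta\to0$, the operator $T_\theta$ converges in the
$L^2$ operator norm to a multiple of $I_t$, and the factor is nonzero because
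$0<\theta<b$. Hence
\[
  \|I_t\|_{L^{q'}\to L^q}\lesssim M_b(t)^{1-2/q}.
\]
The right side equals $|t|^{-(n(1-2/q)-\theta)_+}$ for $0<|t|<1$, and it decays
exponentially for $|t|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disp}]
For $q<\infty$, apply Theorem \ref{thm:refined} and note that
$n(1-2/q)-\theta\le(n-1)(1/2-1/q)$. For $q=\infty$ we have $\theta>a$, so
integrating \eqref{eq:pointwise} directly gives
$\|I_t\|_{L^1\to L^\infty}\lesssim(\sinh(|t|/2))^{-\rho}$. Together with
\eqref{eq:II}, this proves the theorem.
\end{proof}

The same formulas settle the excluded pair of exponents.

\begin{proposition}\label{prop:false}
For $t\ne0$, the operator $\DD_t^{(n+1)/2}$ is not bounded from $L^1$ to
$L^\infty$.
\end{proposition}

\begin{proof}
Take $\theta=a$ and, by duality, $t>0$. In view of \eqref{eq:II}, it suffices
to show that $I_t$ is unbounded. If $f\in C_c^\infty$ is supported away from the
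sphere $r=t$, then \eqref{eq:size} and Fubini's theorem give
$I_tf(0)=\int K(r)f(x)\dd x$, where
\[
  K(r)=\int_0^2\eps^{a-1}h(\eps)k_{\eps-it}(r)\dd\eps
\]
is continuous for $r\ne t$. By \eqref{eq:Q}, we can write
$h(\eps)k_{\eps-it}(t+\xi)=H(\eps,\xi)(\eps+i\xi)^{-a}$, with $H$ Lipschitz on
$[0,2]\times[0,1]$ and $H(0,0)\ne0$. Thus, as $\xi\downarrow0$,
\[
  K(t+\xi)=H(0,0)\int_0^{2/\xi}\frac{u^{a-1}}{(u+i)^a}\dd u+O(1)
  =H(0,0)\log\frac1\xi+O(1).
\]
So $K$ is unbounded, and \eqref{eq:origin} concludes the proof.
\end{proof}

\begin{remark}
The rate $|t|^{-1}$ is optimal, as asserted in \cite{MZZ24}. Indeed,
integration by parts in \eqref{eq:g} and the Riemann--Lebesgue lemma give
$t\,g_t(s)\to\frac i\pi(A_+(0)-A_-(0))=\frac i\pi\mu^{-\theta/2}$ as
$|t|\to\infty$. Since $I_t$ decays exponentially, dominated convergence yields
\[
  t\,\DD_t^\theta\longrightarrow\frac i\pi\,\mu^{-\theta/2}\int_\R E_{1-is}\dd s
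\]
in the $L^{q'}\to L^q$ norm. The limit is not zero, because
$\int_\R k_{1-is}(r)\dd s=\int_\R k_{\pi-is}(r)\dd s>0$ by Cauchy's theorem. For
$n=2$ we have $\mu<1$, so this also shows that the constant in Theorem
\ref{thm:disp} cannot in general be taken independent of $\theta$.
\end{remark}

We finish with the Strichartz inequality, by the usual $TT^*$ argument.

\begin{proof}[Proof of Theorem \ref{thm:str}]
Let $(p,q)$ be admissible and $\theta\ge\theta(p,q)$. We claim that the operators
$T_\pm f(t)=\DD_{\pm t}^\theta f$ map $L^2$ to $L^p(\R;L^q)$. This is clear for
$(p,q)=(\infty,2)$. Otherwise we have $2\theta\ge(n+1)(1/2-1/q)$ and
$n(1-2/q)-2\theta\le2/p<1$. So Theorem \ref{thm:refined} gives
\[
  \|\DD_t^{2\theta}\|_{L^{q'}\to L^q}\lesssim|t|^{-2/p}
  \qquad\text{for all }t\ne0.
\]
Since $T_\pm T_\pm^*$ is the convolution in time with $\DD_{\pm t}^{2\theta}$,
the claim follows from the Hardy--Littlewood--Sobolev inequality. Splitting
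$f\in L^2$ into its positive and negative spectral parts for $D$, we deduce that
\[
  S_jf(t)=(D^2+\mu)^{-\theta_j/2}e^{itD}f
\]
maps $L^2$ to $L^{p_j}(\R;L^{q_j})$ for $j=1,2$. This bounds the first term in
Duhamel's formula
\[
  U(t)=e^{itD}U_0-i\int_0^te^{i(t-s)D}L(s)\dd s.
\]

For the second term, note that $S_1\Pi_NS_2^*$ maps $L^{p_2'}(\R;L^{q_2'})$ to
$L^{p_1}(\R;L^{q_1})$ uniformly in $N$. Its kernel
$\Pi_N(D^2+\mu)^{-(\theta_1+\theta_2)/2}e^{i(t-s)D}$ is continuous in the
$L^{q_2'}\to L^{q_1}$ norm, because $\Pi_N$ maps $L^2$ to $L^2\cap L^\infty$ by
\eqref{eq:elliptic}. As $p_2'<2<p_1$, the Christ--Kiselev lemma allows us to
restrict the kernel to $s<t$. Fatou's lemma, applied on a dense class of data,
then removes $\Pi_N$. Applying the resulting operator to
$\mathbf{1}_{s>0}(D^2+\mu)^{\theta_2/2}L(s)$ bounds the second term for $t>0$.
Negative times are treated in the same way.
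\end{proof}

\end{document}
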